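\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{examples}{Examples}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{Adsorption and pinning transitions for size-conditioned branching random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a random walk indexed by a critical Bienaymé--Galton--Watson tree with $n$ vertices, which receives a reward $h$ for each contact with a hard wall or with a point. At a wall, we compute the critical reward, show that the free energy vanishes quadratically there, and prove that the critical number of contacts has order $\sqrt n$, with an explicit limit law. This establishes, for mean-field branched polymers, the crossover exponent $1/2$ predicted by Janssen and Lyssy. For a point of $\Z^d$, we determine the transition in every dimension: the free energy behaves as $h^{4/(4-d)}$ if $d\le3$, as $e^{-(c+o(1))/h}$ if $d=4$, and as $(h-h_c)^2$ with $h_c>0$ if $d\ge5$. The proofs locate the critical exponential tilting of a tree whose types are the positions of its vertices.
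\end{abstract}

\section{Introduction}

A long polymer attracted by a defect has two phases. When the attraction is weak, only a negligible fraction of its monomers touch the defect. When it is strong, a positive fraction do. The transition is described by the crossover exponent $\chi$: the free energy should vanish as $(h-h_c)^{1/\chi}$ at the critical attraction $h_c$, and a critical polymer of size $n$ should have about $n^\chi$ contacts. For a linear polymer modelled by a random walk, this picture is a theorem in every dimension, because the contacts form a renewal process. See Fisher \cite{Fis} and Giacomin \cite{Gia}.

Much less is known for branched polymers. Janssen and Lyssy \cite{JL} predicted from field theory that, at an impenetrable wall, $\chi=1/2$ independently of the dimension. The simulations of Hsu, Nadler and Grassberger \cite{HNG} support this value in dimensions three and more. The mean-field model of a branched polymer, which is expected to describe lattice trees above dimension eight, is a random walk indexed by a Bienaymé--Galton--Watson tree (or BGW tree) conditioned on its size \cite{BCHS}. Even there the contacts have no renewal structure, and the shape of the tree reacts to the attraction. To our knowledge, the order of the transition has not been established for this model outside of exactly solvable cases.

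In this paper we prove that $\chi=1/2$ for the mean-field model at a wall, for a general offspring distribution. We also obtain the branched counterpart of Fisher's classification, for a penetrable defect of any codimension. Self-avoiding lattice trees are not covered by our results.

\paragraph{General notation}
We write $\N=\{0,1,\ldots\}$, we let $\delta_0$ be the indicator function of the origin, and we set $\langle f,f'\rangle=\sum_xf(x)f'(x)$. A convolution operator and its kernel are denoted by the same letter, and $r(T)$ is the spectral radius of an operator $T$. The constants $c,C\in(0,\infty)$ may change from line to line.

\section{Background on tree-indexed walks}

\subsection{The model}

Let $\mu$ be a probability distribution on $\N$, with generating function $\phi$ and variance $\sigma^2$. Let $\theta$ be a probability distribution on $\Z^d$, with covariance matrix $Q$. We always assume the following.
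\begin{enumerate}[label=(\textbf{A.\arabic*})]
\item $\mu$ has mean $1$, $\sigma^2>0$, and the support of $\mu$ has greatest common divisor $1$.
\item The radius of convergence $R$ of $\phi$ belongs to $(1,\infty]$, and $\phi(R-)=\infty$.
\item $\theta$ is symmetric, and its support is finite and generates $\Z^d$.
\end{enumerate}
Let $\cT$ be a BGW tree with offspring distribution $\mu$, and let $|\cT|$ be its number of vertices. It is classical \cite{Jan} that
\begin{equation}\label{eq:size}
\P(|\cT|=n)\sim(2\pi\sigma^2)^{-1/2}n^{-3/2}.
\end{equation}
Under $\P_x$, the root sits at $x$ and the edges carry independent increments with law $\theta$. We denote by $S_u$ the position of the vertex $u$, and by $L=\#\{u\in\cT:S_u=0\}$ the number of contacts.

For $h\ge0$, the \emph{pinning model} and, when $d=1$, the \emph{wall model} have partition functions
\[
Z_n(h)=\E_0\big[e^{hL}\,\big|\,|\cT|=n\big],\qquad
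Z_n^+(h)=\E_0\big[e^{hL}\one_{\{\min S\ge0\}}\,\big|\,|\cT|=n\big].
\]
The corresponding Gibbs measures are denoted by $\mathbf P_{n,h}$ and $\mathbf P^+_{n,h}$. The free energy and the critical point are
\[
F(h)=\lim_{n\to\infty}\frac1n\log Z_n(h),\qquad h_c=\sup\{h\ge0:F(h)=0\},
\]
and $F^+,h_c^+$ are defined in the same way. The limits exist by Lemma \ref{lem:basic}. Only the coordinates transverse to the defect matter. Thus the wall model describes a polymer in a half-space, and the pinning model describes a polymer attracted by a subspace of codimension $d$.

\subsection{The transitions}

\paragraph*{History and results}
For lattice trees, Madras \cite{Mad} proves that the critical attraction at a wall is positive, and Sumedha \cite{Sum} solves a directed version of the problem. In the physics literature, ideal branched polymers near a neutral wall and in a potential well are studied through nonlinear differential equations in \cite{TNE} and \cite{GKB}. For a few offspring distributions, the recursion for the wall model is integrable: see Bouttier, Di Francesco and Guitter \cite{BDG} and Bousquet-Mélou \cite{BM}.

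In probability, the available results concern $h=0$, or the opposite problem of avoiding a point \cite{LG26}. Le Gall \cite{LG06} describes the walk conditioned to stay positive, while Bousquet-Mélou and Janson \cite{BMJ} and Le Gall and Lin \cite{LL} obtain the typical behaviour of $L$ for $d\le3$. The closest work is that of Angel, Hutchcroft and Járai \cite{AHJ}, who find the order of the tail of $L$ when the size of the tree is free. For the simple random walk, their theorem and Lemma \ref{lem:basic} imply that $h_c>0$ if and only if $d\ge5$. It does not give the behaviour of $F$ near $h_c$.

\paragraph*{Main statements}
We begin with the wall.

\begin{theorem}\label{thm:wall}
Let $d=1$, $\theta(\pm1)=p\in(0,1/2]$ and $\theta(0)=1-2p$. Set
\[
m=\frac{(1-p)\phi'(1-p)}{\phi(1-p)}\in(0,1),\qquad v^+=\frac{\sigma^2}{4(1-m)^2}.
\]
Then the following holds.
\begin{itemize}
\item[(i)] $h_c^+=-\log\phi(1-p)$, and $F^+(h)\sim\frac{v^+}{2}(h-h_c^+)^2$ as $h\downarrow h_c^+$.
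\item[(ii)] $Z_n^+(h_c^+)\sim Cn^{-1/4}$. Under $\mathbf P^+_{n,h_c^+}$, the variable $L^2/(2v^+n)$ converges in distribution to a Gamma variable with parameter $3/4$.
\end{itemize}
\end{theorem}

To state the result on pinning, let $\cK$ be the kernel of $(1-\Delta)^{-1}$ on $\R^d$. For $d\le3$ it is square integrable, and we set
\begin{equation}\label{eq:kappa}
\kappa_d=\sup\big\{\kappa\ge0:\ U=\cK*U^2+\kappa\cK\text{ has a real solution in }L^2(\R^d)\big\}.
\end{equation}
This number belongs to $(0,\infty)$, as we check in Section \ref{sec:low}. It is the solvability threshold of $-\Delta U+U=U^2+\kappa\delta_0$. See \cite{IOS} for a general study of such thresholds.

\begin{theorem}\label{thm:pin}
In the pinning model, the following holds as $h\downarrow h_c$.
\begin{itemize}
\item[(i)] If $d\le3$, then $h_c=0$ and
\[
F(h)\sim\frac1{2\sigma^2}\left(\frac{2^{d/2-1}\sigma^2h}{\kappa_d\sqrt{\det Q}}\right)^{4/(4-d)}.
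\]
\item[(ii)] If $d=4$, then $h_c=0$ and $\log F(h)\sim-16\pi^2\sqrt{\det Q}/(\sigma^2h)$.
\item[(iii)] If $d\ge5$, then $h_c>0$ and $F(h)\sim\frac v2(h-h_c)^2$ for some $v\in(0,\infty)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:crit}
Let $d\ge5$. Then $Z_n(h_c)\sim Cn^{1/4}$. Under $\mathbf P_{n,h_c}$, the variable $L^2/(2vn)$ converges in distribution to a Gamma variable with parameter $1/4$.
\end{theorem}

\begin{remark}
Let $d=1$. The minimal solution in \eqref{eq:kappa} is even and decreasing on $(0,\infty)$. There it satisfies $U'^2=U^2-\frac23U^3\le\frac13$, and $\kappa=-2U'(0+)$. The bound is attained by $U(\xi)=\frac32\cosh^{-2}((|\xi|+\xi_0)/2)$ for a suitable $\xi_0$. Hence $\kappa_1=2/\sqrt3$ and $F(h)\sim\frac18(3\sigma h^2/Q)^{2/3}$. A penetrable hyperplane therefore has crossover exponent $3/4$, whereas a wall has exponent $1/2$.
\end{remark}

\begin{examples}
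The mean-field lattice tree of \cite{BCHS} in $\Z^D$ corresponds to a Poisson distribution $\mu$ and to $p=1/(2D)$. At a wall, it has $h_c^+=1/(2D)$ and $v^+=D^2$. The distribution $\mu(k)=2^{-k-1}$ with $p=1/3$ gives the well-labelled trees that encode planar quadrangulations. In that case $h_c^+=\log(4/3)$ and $v^+=2$.
\end{examples}

\paragraph{Overview of the paper}
Section \ref{sec:tilt} reduces both models to a nonlinear equation, whose solutions are exponential tiltings. Theorem \ref{thm:wall} is proved in Section \ref{sec:wall}. Section \ref{sec:low} treats pinning for $d\le4$, and Section \ref{sec:high} treats $d\ge5$. Some questions are collected in Section \ref{sec:questions}.

\section{Exponential tiltings}\label{sec:tilt}

\subsection{The tilting equation}

Let $Pf(x)=\sum_e\theta(e)f(x+e)$, and $G_{h,z}(x)=\E_x[z^{|\cT|}e^{hL}]$ for $z>0$. Decomposing at the root shows that $G_{h,z}$ solves
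\begin{equation}\label{eq:G}
G=z\,e^{h\delta_0}\phi(PG).
\end{equation}
Iterating the right-hand side from $0$ counts trees of bounded height. Therefore $G_{h,z}$ lies below every \emph{supersolution}, that is, every $G\ge0$ with $G\ge ze^{h\delta_0}\phi(PG)$. We define $G^+_{h,z}$ by inserting $\one_{\{\min S\ge0\}}$ in the expectation. It has the same properties on $\N$, with the convention that functions vanish on the negative integers.

A finite positive solution of \eqref{eq:G} defines a multitype BGW tree, in which a vertex of type $x$ has children of types $x+e_1,\ldots,x+e_j$ with probability
\[
ze^{h\delta_0(x)}\mu(j)\,G(x)^{-1}\prod_{i=1}^j\theta(e_i)G(x+e_i).
\]
Conditioned to have $n$ vertices, this tilted tree follows the Gibbs measure. Such tiltings are classical for one type \cite{Jan}. For finitely many types, Thévenin \cite{The} obtains a critical tilting by following the solutions of the tilting equations up to a degenerate point. We use an infinite-dimensional form of this continuation argument in Section \ref{sec:high}.

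For $z\in(0,1]$, set
\[
g=\E[z^{|\cT|}]=z\phi(g),\qquad\eps=1-z\phi'(g).
\]
The parameter $\eps$ is a decreasing function of $z$ and vanishes at $z=1$. From $z=g/\phi(g)$ and $\eps=1-g\phi'(g)/\phi(g)$, we see that $g$ and $z$ are analytic functions of $\eps$ near $0$, with
\begin{equation}\label{eq:eps}
g=1-\frac\eps{\sigma^2}+O(\eps^2),\qquad z=1-\frac{\eps^2}{2\sigma^2}+O(\eps^3).
\end{equation}
From now on $z$, $g$ and $\eps$ are always related in this way. We define
\[
h_*(\eps)=\sup\{h\ge0:G_{h,z}(0)<\infty\},
\]
and $h_*^+(\eps)$ likewise.

\begin{lemma}\label{lem:basic}
The following statements hold, as do their analogues for the wall model.
\begin{itemize}
\item[(i)] The limit $F(h)$ exists and lies in $[0,h]$.
\item[(ii)] There are constants $C$ and $R_0<R$ such that, if $z\in[1/2,1]$ and $G_{h,z}(0)<\infty$, then $G_{h,z}\le C$ and $PG_{h,z}\le R_0$.
\item[(iii)] $h_c=h_*(0)<\infty$. For $h>h_c$ we have $h=h_*(\eps)$, where $\eps$ corresponds to $z=e^{-F(h)}$. As $h\downarrow h_c$, this $\eps$ tends to $0$ and $F(h)\sim\eps^2/(2\sigma^2)$.
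\end{itemize}
\end{lemma}

\begin{proof}
Fix $j\ge2$ with $\mu(j)>0$, and $e\ne0$ with $\theta(e)>0$. In the wall model, take $e=1$. Consider the following configurations. The root is at $x$ and has $j$ children, all at $x+e$. The first of them has two children at $x$ and $j-2$ children at $x+2e$. The two grandchildren at $x$ carry arbitrary subtrees, and all the other children and grandchildren are leaves.

Set $k=2j-1$ and $a_n=[z^n]G_{h,z}(0)$. These configurations show that, for a constant $c$ independent of $h,z,x$,
\[
a_{n+n'+k}\ge c\,a_na_{n'},\qquad G_{h,z}(x)\ge cz^kG_{h,z}(x)^2.
\]
Since $a_n>0$ for large $n$, Fekete's lemma and \eqref{eq:size} show that $F(h)\le h$ exists, and that $e^{-F(h)}$ is the radius of convergence of $z\mapsto G_{h,z}(0)$.

By \eqref{eq:G}, finiteness at one site propagates to all sites. In that case $G_{h,z}\le1/(cz^k)$. As $\phi(PG_{h,z})\le G_{h,z}/z$, (ii) follows from (A.2).

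Clearly $F\ge0$. If $F^+(h)<0$, then $G^+_{h,z}$ is bounded for some $z>1$. This is impossible, because $G^+_{0,z}(x)\to\E[z^{|\cT|}]=\infty$ as $x\to\infty$. This proves (i).

The bound $ze^h\mu(0)\le G_{h,z}(0)\le1/(cz^k)$ shows that $h_*$ is finite, so $F$ is unbounded. Being convex, with $0\le F(h)\le h$, the function $F$ is continuous and strictly increasing on $[h_c,\infty)$. This gives $h=h_*(\eps)$ for $h>h_c$. If $F(h)=0$, then $G_{h,z}(0)\le1/(cz^k)$ for all $z<1$, hence also for $z=1$. Conversely, $G_{h,1}(0)<\infty$ forces $F(h)=0$. So $h_c=h_*(0)$. The last assertion comes from \eqref{eq:eps}.
\end{proof}

Thus the behaviour of the free energy is that of $h_*(\eps)$ as $\eps\downarrow0$.

\subsection{Two classical tools}

The first tool is Jentzsch's theorem \cite[Section V.6]{Sch}. If $T$ is a Hilbert--Schmidt operator with a strictly positive kernel, then $r(T)>0$ is an algebraically simple eigenvalue, with strictly positive left and right eigenvectors. In particular, if $W>0$ is square integrable and $W\ge sTW$ with $s>0$, then $r(T)\le1/s$.

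The second tool is singularity analysis \cite[Chapter VI]{FS}. Let $\cH$ be the contour formed by the arc $\{|t|=1,\ |\arg t|\le2\pi/3\}$ and the rays $\{|t|\ge1,\ \arg t=\pm2\pi/3\}$, oriented upwards.

\begin{lemma}\label{lem:transfer}
Let $\eta,\nu>0$, and let $A_n$ be analytic on
\[
\{z:\ |z|<1+\eta,\ |1-z|>1/(2n),\ |\arg(1-z)|<2\pi/3+\eta\}.
\]
Assume that $|A_n(z)|\le C|1-z|^\nu$ on this set, and that $n^\nu A_n(1-t/n)\to A(t)$ for $t\in\cH$. Then
\[
n^{1+\nu}[z^n]A_n\longrightarrow\frac1{2\pi i}\int_\cH e^tA(t)\,dt.
\]
Moreover, for $\lambda\ge0$, $b>0$ and $s=\pm1/2$,
\begin{equation}\label{eq:hankel}
\frac1{2\pi i}\int_\cH e^t\big(\lambda+b\sqrt{2t}\big)^s\,dt=\frac b{\Gamma(-s)\sqrt{2\pi}}\int_0^\infty x^{-s}e^{-\lambda x-b^2x^2/2}\,dx.
\end{equation}
\end{lemma}

\begin{proof}
Apply Cauchy's formula on a contour that follows $1-\cH/n$ and is closed by an arc of $\{|z|=1+\eta/2\}$. The arc gives an exponentially small contribution, and dominated convergence applies to the rest. For \eqref{eq:hankel}, write
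\[
w^s=\frac1{\Gamma(-s)}\int_0^\infty\big(e^{-wx}-\one_{\{s>0\}}\big)x^{-s-1}\,dx\qquad(\operatorname{Re}w>0),
\]
and use the inverse Laplace transform $\frac1{2\pi i}\int_\cH e^{t-y\sqrt{2t}}dt=ye^{-y^2/2}/\sqrt{2\pi}$, valid for $y\ge0$.
\end{proof}

Let $\cS$ be the closed sector $\{|\arg\eps|\le2\pi/5\}$. By \eqref{eq:eps}, $\eps\sim\sigma\sqrt{2(1-z)}$. Hence, for small $\eta$, the points of the domain of Lemma \ref{lem:transfer} that are close to $1$ correspond to interior points of $\cS$.

\section{Adsorption at a wall}\label{sec:wall}

\subsection{The setting}

Set $h_w=-\log\phi(1-p)>0$. For $h=h_w$ and $z=1$, the constant function $1$ solves \eqref{eq:G} on $\N$. Therefore $h_c^+\ge h_w$.

At sites $x\ge1$, equation \eqref{eq:G} reads $PG=\phi^{-1}(G/z)$. For $\eps>0$, write $G=g+2\eps U/\sigma^2$ and $\tau=\sqrt{\eps/p}$. The equation becomes
\begin{equation}\label{eq:rec}
U(x+1)-2U(x)+U(x-1)=\tau^2f_\eps(U(x)),\qquad x\ge1,
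\end{equation}
where
\[
f_\eps(U)=\frac{\sigma^2}{2\eps^2}\left(\phi^{-1}\Big(\frac{g+2\eps U/\sigma^2}z\Big)-g-\frac{2\eps U}{\sigma^2}\right).
\]
Supersolutions correspond to the inequality $\le$ in \eqref{eq:rec}.

The function $f_\eps$ is concave and vanishes at $0$. For small complex $\eps$ it is analytic on $\{|U|<c/|\eps|\}$, and Taylor's formula gives $f_\eps(U)=U-U^2+O(\eps)$ locally uniformly. In particular, for small $\eps>0$, we have $f_\eps\le1$ everywhere and $f_\eps\le0$ outside $(0,2)$.

The recursion \eqref{eq:rec} is the standard scheme with step $\tau$ for the equation
\begin{equation}\label{eq:ode}
U''=U-U^2,\qquad\text{whose energy is }\ \tfrac12U'^2-\tfrac12U^2+\tfrac13U^3.
\end{equation}
If the initial value and the initial difference quotient converge as $\eps\to0$, then so do the solution and its difference quotients, on compact intervals of existence of the limit.

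Finally, with $\zeta=G(1)-G(0)$, the equation at the wall is
\begin{equation}\label{eq:bdry}
G(0)=ze^h\phi\big((1-p)G(0)+p\zeta\big).
\end{equation}

\subsection{The free energy}

\begin{proposition}\label{prop:wall}
As $\eps\downarrow0$, we have $h_*^+(\eps)=h_w+2(1-m)\eps/\sigma^2+o(\eps)$.
\end{proposition}

\begin{proof}
The function $s\mapsto s/\phi((1-p)s)$ is increasing on $[0,1/(1-p)]$. At $s=1$, its logarithm equals $h_w$ and has derivative $1-m$.

\emph{Lower bound.} Fix $\ell\in(1,3/2)$, and solve \eqref{eq:rec} with $U(0)=U(1)=\ell$. The limiting solution of \eqref{eq:ode} has negative energy, so it is positive, periodic and not constant. Hence, for small $\eps$, the sequence $U$ decreases and stays positive until a first site $x_1\ge2$ such that $U(x_1+1)\ge U(x_1)$. By \eqref{eq:rec}, $f_\eps(U(x_1))>0$.

Replace $U(x)$ by $U(x_1)$ for all $x>x_1$. This gives a supersolution on $\{x\ge1\}$. It has $\zeta=0$ and $G(0)=1+(2\ell-1)\eps/\sigma^2+O(\eps^2)$. So \eqref{eq:bdry} holds for some
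\[
h=h_w+(1-m)(2\ell-1)\eps/\sigma^2+O(\eps^2).
\]
We conclude by letting $\ell\uparrow3/2$.

\emph{Upper bound.} Assume that $G=G^+_{h,z}$ is finite. Then $U$ is bounded from below. It follows that
\begin{equation}\label{eq:never}
\text{there is no $x\ge0$ such that }U(x+1)<U(x)\text{ and }U(x+1)\le0,
\end{equation}
since all later increments would be at most $U(x+1)-U(x)$.

Next, every increment of $U$ is larger than $-4\tau$. Suppose that one of them equals $-s$, with $s\ge4\tau$. The increments can only grow at sites where $U\in(0,2)$, and by at most $\tau^2$ at each such site. As long as they remain below $-s/2$, at most $4/s+1$ such sites are met. Since $\tau^2(4/s+1)<s/2$ when $\tau<1$, the increments remain below $-s/2$ forever, which is impossible.

We now claim that $\sup U\le3/2+o(1)$, uniformly in $h$. Otherwise, $\sup U>\ell$ for some fixed $\ell>3/2$, along a sequence $\eps\to0$. As $f_\eps\le-c$ on $[\ell,\infty)$, the sequence $U$ cannot stay above $\ell$ forever. So there is $x$ with $U(x)\ge\ell>U(x+1)$. Started from $x$, and along a subsequence, $U$ converges to a solution of \eqref{eq:ode} with initial value $\ell$ and initial slope in $[-4,0]$. This solution has positive energy, so it becomes negative in finite time. This contradicts \eqref{eq:never}.

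We have shown that $G(0)\le1+(2+o(1))\eps/\sigma^2$ and $\zeta\ge-C\eps^{3/2}$. By \eqref{eq:bdry},
\[
e^h\le\big(1+O(\eps^{3/2})\big)\frac{G(0)}{\phi((1-p)G(0))},
\]
and the first lines of the proof give the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wall} (i)]
Since $h_w\le h_*^+(0)\le h_*^+(\eps)$ for every $\eps$, Proposition \ref{prop:wall} gives $h_c^+=h_w$. The equivalent of $F^+$ then follows from Lemma \ref{lem:basic} (iii).
\end{proof}

\subsection{At the critical point}

We need to solve \eqref{eq:rec} for complex $\eps\in\cS$. We do so by parametrizing the stable manifold of $0$, following Poincaré's method. Let $\omega$ be the root of $\omega+\omega^{-1}-2=\tau^2f_\eps'(0)$ such that $\omega=e^{-\tau+O(\tau^2)}$. For small $\eps\in\cS\setminus\{0\}$, we have $|\omega|\le e^{-c|\tau|}$.

\begin{lemma}\label{lem:poincare}
Fix $r<6$. For small $\eps\in\cS\setminus\{0\}$, there is a power series $\Theta_\eps(t)=t+O(t^2)$ such that $U(x)=\Theta_\eps(t\omega^x)$ solves \eqref{eq:rec} whenever $|t|\le r$. It is analytic in $\eps$, and has real coefficients for real $\eps$. As $\eps\to0$, it converges uniformly on $\{|t|\le r\}$ to
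\[
\Theta_0(t)=t/(1+t/6)^2.
\]
\end{lemma}

\begin{proof}
We work in the Banach algebra of series $\sum b_kt^k$ with $\sum|b_k|r^k<\infty$. By identification of the coefficients, it suffices to solve
\[
\Theta=t+J_\eps\big(f_\eps(\Theta)-f_\eps'(0)\Theta\big),
\]
where $J_\eps$ multiplies the coefficient of $t^k$, for $k\ge2$, by
\[
\frac{\tau^2}{\omega^k+\omega^{-k}-\omega-\omega^{-1}}=\frac{\tau^2\omega^k}{(1-\omega^{k+1})(1-\omega^{k-1})}.
\]
This factor is $O(k^{-2}+|\tau|^2)$ and tends to $1/(k^2-1)$. So $J_\eps$ converges in norm to a compact operator $J_0$.

The limiting equation $\Theta=t-J_0(\Theta^2)$ is the differential equation $(t\partial_t)^2\Theta=\Theta-\Theta^2$, which $\Theta_0$ solves. Its linearization $I+2J_0(\Theta_0\,\cdot)$ is a compact perturbation of the identity. It is injective, because multiplication by $\Theta_0$ raises the order of vanishing at $0$. The implicit function theorem ends the proof.
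\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wall} (ii)]
\emph{Near $z=1$.} Since $m<1$, equation \eqref{eq:bdry} can be solved as $G(0)=H(h,z,\zeta)$. Here $H$ is analytic near $(h_w,1,0)$, takes the value $1$ at this point, and has three positive partial derivatives there. For $h\le h_w$, set
\[
s=1-H(h,1,0)\sim\frac{h_w-h}{1-m},\qquad b=\frac{\sigma^2s}\eps.
\]
We let $\eps\to0$ in $\cS$ while $b$ stays bounded. Note that $\operatorname{Re}b\ge0$.

For the solution $U(x)=\Theta_\eps(t\omega^x)$, we have
\[
\zeta=-\frac{2\eps\tau}{\sigma^2}\big(t\Theta_0'(t)+o(1)\big),
\]
uniformly on compact subsets of $\{|t|<r\}$. The condition $G(0)=H(h,z,\zeta)$ therefore reads $\Theta_0(t)=(1-b)/2+o(1)$.

The equation $\Theta_0(t)=(1-b)/2$ has a unique root in $\{|t|<6\}$, which is simple:
\[
t_b=6\,\frac{1-\varrho}{1+\varrho},\quad\text{where }\varrho=\sqrt{\frac{2+b}3}.\qquad\text{Moreover, }t_b\Theta_0'(t_b)=\frac{(1-b)\varrho}2.
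\]
The point $t_b$ stays in a compact subset of $\{|t|<6\}$, and we choose $r$ accordingly. Rouché's theorem gives a unique solution $t=t_b+o(1)$, which is analytic in $\eps$. The associated solution of \eqref{eq:G} satisfies
\begin{equation}\label{eq:wallsing}
G(0)=1-s-C\,(\eps-\sigma^2s)\sqrt{2\eps+\sigma^2s}+o(|\eps|^{3/2}).
\end{equation}

Let us check that this solution is $G^+_{h,z}$ when $\eps>0$. In that case $t$ is real, and $\Theta_\eps$ is increasing on the relevant interval. If $t\le0$, then $G\le g$. If $t>0$, then $G$ is decreasing and $G(0)=H(h,z,\zeta)\le1$. In both cases $0\le G\le1$. We also have $G^+_{h,z}\le1$, because $1$ is a supersolution. On the unit ball of $\ell^\infty(\N)$, the right-hand side of \eqref{eq:G} is Lipschitz with constant $z<1$. Hence $G=G^+_{h,z}$, and \eqref{eq:wallsing} describes the analytic continuation of $G^+_{h,z}(0)$.

\emph{Away from $z=1$.} Let $|z_0|=1$ with $z_0\ne1$. For $0\le h\le h_w$, the coefficients of $z\mapsto G^+_{h,z}(x)$ are nonnegative and their sum is at most $1$. Two fixed consecutive coefficients are bounded below uniformly in $x$ and $h$, as one sees by making all increments equal to $+1$. Hence $\|G^+_{h,z}\|_\infty\le1-2c$ for $|z|\le1$ close to $z_0$.

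On the ball of radius $1-c$, the right-hand side of \eqref{eq:G} is Lipschitz with constant $\max(\phi'(1-c),m)<1$. By the implicit function theorem, $G^+_{h,z}$ extends analytically to a neighbourhood of $(h_w,z_0)$.

\emph{Conclusion.} Fix $\lambda\ge0$, take $h=h_w-\lambda/\sqrt n$, and set $\alpha=\sigma^2\lambda/(1-m)$. The quantity $b$ is bounded when $|1-z|>1/(2n)$. By the two previous steps and compactness, Lemma \ref{lem:transfer} applies to $A_n(z)=G^+_{h,z}(0)-1+s$, with $\nu=3/4$ and
\[
A(t)=-C\big(\sigma\sqrt{2t}-\alpha\big)\big(2\sigma\sqrt{2t}+\alpha\big)^{1/2}.
\]
A computation gives $A'(t)=-3C\sigma^2(2\sigma\sqrt{2t}+\alpha)^{-1/2}$. We integrate by parts, apply \eqref{eq:hankel} and \eqref{eq:size}, and rescale the integration variable. This yields
\[
Z_n^+(h_w-\lambda/\sqrt n)\sim C\,n^{-1/4}\int_0^\infty y^{1/2}e^{-\lambda y-y^2/(2v^+)}\,dy,
\]
where $C$ does not depend on $\lambda$. The ratio of this quantity to its value at $\lambda=0$ is the Laplace transform of $L/\sqrt n$ under $\mathbf P^+_{n,h_w}$. So $L/\sqrt n$ converges to the law with density proportional to $y^{1/2}e^{-y^2/(2v^+)}$, which is the claim.
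\end{proof}

\section{Pinning in dimensions $d\le4$}\label{sec:low}

\subsection{The setting}

This subsection is valid in every dimension. Let $y_{h,z}=PG_{h,z}-g\ge0$, and define
\[
K_\eps=\sum_{j\ge1}(1-\eps)^{j-1}P^j,\qquad\rho(y)=ze^{h\delta_0}\phi(g+y)-g-(1-\eps)y.
\]
At each site, $\rho(y)$ is a power series in $y$ with nonnegative coefficients. Off the origin, it starts with the quadratic term. Equation \eqref{eq:G} gives $y=P((1-\eps)y+\rho(y))$, and by iteration $y_{h,z}\ge K_\eps\rho(y_{h,z})$.

Conversely, let $y\ge K_\eps\rho(y)$ be nonnegative, and set $\bar y=K_\eps\rho(y)$. Then $\bar y\ge P((1-\eps)\bar y+\rho(\bar y))$. So $ze^{h\delta_0}\phi(g+\bar y)$ is a supersolution of \eqref{eq:G}, and $y_{h,z}\le\bar y\le y$. Consequently, $y_{h,z}$ is the smallest nonnegative solution, and the smallest nonnegative supersolution, of
\begin{equation}\label{eq:y}
y=K_\eps\rho(y).
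\end{equation}

For $d\le4$, we compare \eqref{eq:y} with the quadratic inequality
\begin{equation}\label{eq:quad}
u\ge K_\eps(u^2+\kappa\delta_0),\qquad u\ge0.
\end{equation}

\begin{lemma}\label{lem:quad}
Let $\eta>0$ and let $\eps>0$ be small enough.
\begin{itemize}
\item[(i)] If $h<h_*(\eps)$, then \eqref{eq:quad} with $\kappa=(1-\eta)\sigma^2h/2$ has a solution, which is bounded by a constant independent of $h$ and $\eps$.
\item[(ii)] If \eqref{eq:quad} holds with $\kappa$ and $\|u\|_\infty$ small enough, depending on $\eta$, then $h_*(\eps)\ge2\kappa/((1+\eta)^2\sigma^2)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), let $b=z\phi''(g)/2$, which tends to $\sigma^2/2$. We have $\rho(y)\ge by^2+gh\delta_0$. Take $u=by_{h,z}$ and use Lemma \ref{lem:basic} (ii). For (ii), note that $\rho(y)\le(1+\eta)(\sigma^2y^2/2+h\delta_0)$ when $y,h,\eps$ are small. Hence $y=2u/((1+\eta)\sigma^2)$ is a supersolution of \eqref{eq:y} for the stated value of $h$.
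\end{proof}

\subsection{If $d\le3$}

Let $A=\sqrt{2\eps}\,Q^{-1/2}$ and $V_\eps=\det A$. We identify a function on $\Z^d$ with the function on $\R^d$ that is constant on the cells $A(x+[-\frac12,\frac12)^d)$. Denote by $[\xi]$ the centre of the cell containing $\xi$. With this identification, set $\cK_\eps=\eps K_\eps/V_\eps$, which is a probability density.

We first show that $\cK_\eps\to\cK$ in $L^2(\R^d)$. The Fourier transform of $\cK_\eps$ converges pointwise to $(1+|k|^2)^{-1}$, so these densities converge weakly. Moreover, if $\hat\theta$ is the characteristic function of $\theta$, then
\[
\|\cK_\eps\|_2^2=\frac{\eps^2}{(2\pi)^dV_\eps}\int_{[-\pi,\pi]^d}\frac{\hat\theta(k)^2\,dk}{(1-(1-\eps)\hat\theta(k))^2}\longrightarrow\frac1{(2\pi)^d}\int_{\R^d}\frac{dk}{(1+|k|^2)^2}=\|\cK\|_2^2.
\]
Here we substituted $Ak$ for $k$, and dominated the integrand using $1-(1-\eps)\hat\theta(k)\ge\eps+c|k|^2$. Weak convergence and convergence of the norms give strong convergence.

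Define two bilinear maps on $L^2(\R^d)$ by
\[
B(U,U')=\cK*(UU'),\qquad B_\eps(U,U')=\int\cK_\eps(\cdot-[\xi])\,U(\xi)U'(\xi)\,d\xi.
\]
By Minkowski's inequality they are bounded, and
\begin{equation}\label{eq:B}
\|B_\eps-B\|\le\sup_\xi\big\|\cK_\eps(\cdot-[\xi])-\cK(\cdot-\xi)\big\|_2\longrightarrow0.
\end{equation}
In terms of $U=u/\eps$, inequality \eqref{eq:quad} with $\kappa$ replaced by $\kappa\eps^2/V_\eps$ becomes
\begin{equation}\label{eq:scaled}
U\ge B_\eps(U,U)+\kappa\cK_\eps.
\end{equation}

Let $U_1=\cK$ and $U_n=\sum_{i=1}^{n-1}B(U_i,U_{n-i})$. These functions are nonnegative, radially nonincreasing, and belong to $L^1\cap L^2$. The series $U^\kappa=\sum_n\kappa^nU_n$ is the smallest $[0,\infty]$-valued solution of $U=\cK*U^2+\kappa\cK$. It lies in $L^2$ for small $\kappa$, because $B$ is bounded. So $\kappa_d>0$, and $U^\kappa\in L^2$ for all $\kappa<\kappa_d$.

\begin{proposition}\label{prop:low}
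If $\kappa<\kappa_d$, then for small $\eps$, \eqref{eq:scaled} has a nonnegative solution that is constant on cells and has $L^2$ norm $O(1)$. If $\kappa>\kappa_d$, then for small $\eps$ it has no bounded nonnegative solution. Moreover, $\kappa_d<\infty$.
\end{proposition}

\begin{proof}
Let $0<\kappa<\kappa'<\kappa_d$. The operator $T=2B(U^\kappa,\cdot)$ is Hilbert--Schmidt with a positive kernel. As $U^{\kappa'}\ge(\kappa'/\kappa)U^\kappa$, the function $W=U^{\kappa'}-U^\kappa$ satisfies
\[
W\ge B(U^{\kappa'}+U^\kappa,W)\ge\frac{\kappa+\kappa'}{2\kappa}\,TW.
\]
Hence $r(T)<1$. By \eqref{eq:B} and the implicit function theorem, equality in \eqref{eq:scaled} has a real solution close to $U^\kappa$ in $L^2$. The equation itself shows that this solution is nonnegative and constant on cells.

Now suppose that \eqref{eq:scaled} has a bounded solution $U\ge0$ along a sequence $\eps\to0$. Let $D$ be the unit ball. By \eqref{eq:B} and the Cauchy--Schwarz inequality,
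\[
\int_DU\ge c\int_DU^2\ge c'\Big(\int_DU\Big)^2,
\]
so $\int_DU\le C$, where $C$ does not depend on $\kappa$. By iteration, $U$ dominates the series defined like $U^\kappa$ from $B_\eps$ and $\cK_\eps$. The terms of this series converge in $L^2$ to those of $U^\kappa$. Therefore $\int_DU^\kappa\le C$. In particular $\kappa$ is bounded by a constant, and the first part gives $\kappa_d<\infty$.

It remains to deduce that $\kappa\le\kappa_d$. By radial monotonicity, $U^\kappa$ is finite off the origin. The equation then shows that $(U^\kappa)^2$ is locally integrable, and that the limit $\ell$ of $U^\kappa$ at infinity satisfies $\ell\ge\ell^2$. Let $\kappa''<\kappa$. Since $U^{\kappa''}\le(\kappa''/\kappa)U^\kappa$, we have $U^{\kappa''}\le s<1$ outside some ball $D'$. A partial sum $Y$ of $U^{\kappa''}$ satisfies $Y\le\cK*Y^2+\kappa''\cK$. Integrating gives
\[
\int Y\le\kappa''+\int Y^2\le\kappa''+s\int Y+\int_{D'}(U^\kappa)^2.
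\]
Thus $\int Y$ and $\int Y^2$ are bounded uniformly in $Y$. So $U^{\kappa''}\in L^2$ and $\kappa''\le\kappa_d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pin} (i)]
The solutions given by Proposition \ref{prop:low} satisfy
\[
\|u\|_\infty\le\|u\|_{\ell^2}=\eps V_\eps^{-1/2}\|U\|_2=O(\eps^{1-d/4}).
\]
Both parts of Lemma \ref{lem:quad} thus apply, and
\[
h_*(\eps)\sim\frac{2\kappa_d\,\eps^2}{\sigma^2V_\eps}=\frac{2^{1-d/2}\kappa_d\sqrt{\det Q}}{\sigma^2}\,\eps^{(4-d)/2}.
\]
We conclude with Lemma \ref{lem:basic} (iii).
\end{proof}

\subsection{If $d=4$}

In this subsection, $|x|^2=x\cdot Q^{-1}x$ and $a_4=1/(2\pi^2\sqrt{\det Q})$. We use the classical estimates $P^j(x)\le Cj^{-2}$ and $K_0(x)\sim a_4|x|^{-2}$ \cite[Chapters 2 and 4]{LaLi}. They imply
\begin{equation}\label{eq:green}
\sum_{|x|\le t}K_0(x)^2\sim a_4\log t,\qquad0\le K_0-K_\eps\le C\sum_j\frac{\min(1,\eps j)}{j^2}\le C\eps\log\frac1\eps.
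\end{equation}
Set $r=\eps^{-1/2}$ and $\Lambda=\log r$.

\begin{proposition}\label{prop:four}
Let $\kappa=\lambda/(a_4\Lambda)$, where $\lambda>0$ is fixed. If $\lambda<1$, then for small $\eps$, \eqref{eq:quad} has a solution with $\|u\|_\infty=O(1/\Lambda)$. If $\lambda>1$, then it has no uniformly bounded family of solutions along any sequence $\eps\to0$.
\end{proposition}

\begin{proof}
\emph{The case $\lambda<1$.} Fix $\lambda'\in(\lambda,1)$. For $s\in[0,1]$, let $\alpha(s)=\lambda'/(1-\lambda's)$, so that $\alpha(s)=\lambda'+\int_0^s\alpha^2$. Set
\[
s(x)=\min\Big(1,\frac{\log_+|x|}\Lambda\Big),\qquad w(x)=\frac{\alpha(s(x))K_0(x)}{a_4\Lambda}.
\]
We claim that, uniformly in $x$,
\begin{equation}\label{eq:3G}
\sum_{|x'|\le r}K_0(x-x')K_0(x')^2\alpha(s(x'))^2\le a_4\Lambda\,K_0(x)\Big(\int_0^{s(x)}\alpha^2+o(1)\Big).
\end{equation}
Fix a small $\eta>0$. For bounded $x$, the whole sum is $O(1)$. For large $x$, the terms with $|x'|>\eta|x|$ contribute $O_\eta(K_0(x))$, because $K_0(x)\asymp(1+|x|)^{-2}$. For the other terms, $K_0(x-x')\le(1+3\eta)K_0(x)$. Finally, by \eqref{eq:green}, $(a_4\Lambda)^{-1}\sum_{|x'|\le r^s}K_0(x')^2\to s$ uniformly in $s\in[0,1]$. Letting $\eps\to0$ and then $\eta\to0$ proves \eqref{eq:3G}.

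Let $u=K_0(w^2\one_{\{|x|\le r\}}+\kappa\delta_0)$. By \eqref{eq:3G}, $u\le w$ for small $\eps$. For $|x|>r$, this gives $u(x)\le C\eps/\Lambda\le\eps$. Hence $w^2\one_{\{|x|\le r\}}\ge u^2-\eps u$ everywhere, and
\[
u=P\big(u+w^2\one_{\{|x|\le r\}}+\kappa\delta_0\big)\ge P\big((1-\eps)u+u^2+\kappa\delta_0\big).
\]
Iterating this inequality yields \eqref{eq:quad}.

\emph{The case $\lambda>1$.} Let $u\le C$ solve \eqref{eq:quad}, and set $N(t)=\kappa+\sum_{|x|\le t}u(x)^2$. Choose $\eta>0$ so small that $(1+\eta)/((1-\eta)^3\lambda)\le1-3\eta$.

By \eqref{eq:green}, $K_\eps\sim K_0$ uniformly on $\{|x|\le2r^{1-\eta}\}$. So there is a large constant $M$ such that, for small $\eps$,
\[
u(x)\ge(1-\eta)N(t)K_0(x)\qquad\text{if }t\ge1\text{ and }Mt\le|x|\le r^{1-\eta}.
\]
We square this inequality and sum it over an annulus. If $M$ is large enough, then for $2Mt\le t'\le r^{1-\eta}$,
\begin{equation}\label{eq:riccati}
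N(t')\ge N(t)+(1-\eta)^3a_4\,N(t)^2\log\frac{t'}{Mt}.
\end{equation}

Define $n_j=\kappa(1+\eta)^j$, $t_0=1$ and
\[
t_{j+1}=2Mt_j\exp\Big(\frac\eta{(1-\eta)^3a_4n_j}\Big).
\]
Summing a geometric series gives $\log t_j\le j\log(2M)+(1-3\eta)\Lambda$. For $J=\lfloor\sqrt\Lambda\rfloor$ and small $\eps$, we thus have $t_J\le r^{1-2\eta}$. By induction, \eqref{eq:riccati} gives $N(t_J)\ge n_J$, and $n_J\to\infty$.

Inequality \eqref{eq:riccati} also gives $N(2Mt)\ge cN(t)^2$. Starting from $t_J$, we can apply it $i=\lfloor\eta\Lambda/\log(2M)\rfloor$ times. This yields $cN(r^{1-\eta})\ge2^{2^i}$, which contradicts $N(r)\le Ce^{4\Lambda}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pin} (ii)]
By Lemma \ref{lem:quad} and Proposition \ref{prop:four}, $h_*(\eps)\sim4/(\sigma^2a_4\log(1/\eps))$. Lemma \ref{lem:basic} (iii) gives $h_c=0$ and $\log F(h)\sim2\log\eps\sim-8/(\sigma^2a_4h)$.
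\end{proof}

\section{Pinning in dimensions $d\ge5$}\label{sec:high}

\subsection{Existence of a critical tilting}

We now have $K_0(x)\le C(1+|x|)^{2-d}$ \cite[Chapter 4]{LaLi}. Hence $K_0\in\ell^{22/13}\subset\ell^2$. For $|1-\eps|\le1$ we have $|K_\eps|\le K_0$. So $\eps\mapsto K_\eps$ is continuous from this disc to $\ell^2$, and analytic in its interior.

The map $(y,h,\eps)\mapsto\rho(y)$ is analytic from $\{y\in\ell^2:\sup|g+y|<R\}$ to $\ell^1$. We may therefore study \eqref{eq:y} in $\ell^2$. A real solution with $g+y\ge0$ and $h>0$ is strictly positive, by convexity of $\phi$. The derivative of $y\mapsto K_\eps\rho(y)$ at such a solution is the operator
\[
Tf=K_\eps(qf),\qquad q=ze^{h\delta_0}\phi'(g+y)-(1-\eps)\in\ell^2.
\]
It is Hilbert--Schmidt with a positive kernel. We call the solution \emph{critical} if $r(T)=1$. In that case there is $\psi>0$ in $\ell^2$ such that $\psi=K_\eps(q\psi)$, and $q\psi\in\ell^1$ is a left eigenvector.

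\begin{lemma}\label{lem:fold}
If \eqref{eq:y} has a critical solution with parameters $(h,\eps)$, where $\eps\ge0$ is small, then $h_*(\eps)=h$.
\end{lemma}

\begin{proof}
Call this solution $y$. Its existence gives $h_*(\eps)\ge h$. Suppose that $y'=y_{h',z}$ is finite, hence bounded, for some $h'>h$. Let $\rho'$ denote $\rho(y')$, computed with the parameter $h'$. Pairing the two equations with $q\psi$ gives
\[
\langle q\psi,y'-y\rangle=\langle\psi,\rho'-\rho(y)\rangle,
\]
and all these sums converge absolutely. By convexity, $\rho'-\rho(y)\ge q(y'-y)+c\delta_0$. We obtain $0\ge c\psi(0)$, a contradiction.
\end{proof}

The main point is that the minimal solution does not leave $\ell^2$ before it becomes critical. To prove it, we test a stability inequality with powers of the solution. This technique comes from semilinear elliptic equations \cite{CR,Far}.

\begin{proposition}\label{prop:critical}
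We have $h_c>0$, and $y_*:=y_{h_c,1}$ is a critical solution in $\ell^2$.
\end{proposition}

\begin{proof}
Take $z=1$, and drop it from the notation. Let $h_2=\sup\{h:y_h\in\ell^2\}\le h_c$. The implicit function theorem at $(y,h)=(0,0)$ shows that $h_2>0$.

\emph{Stability.} Let $0<h<h'<h_2$, and set $y=y_h$, $w=G_h-1$ and $D=e^{h\delta_0}\phi'(1+y)\ge1$. Then $Pw=y$ and $w-Pw=\rho(y)\in\ell^1$. In particular $w\in\ell^2$.

By convexity, $f=G_{h'}-G_h>0$ satisfies $f\ge DPf$. For any finitely supported $\xi$, we have
\[
2\xi(x)\xi(x')\le\xi(x)^2\frac{f(x')}{f(x)}+\xi(x')^2\frac{f(x)}{f(x')}.
\]
Summing against $\theta(x'-x)$ gives $\langle\xi,P\xi\rangle\le\sum\xi^2/D$. Equivalently,
\begin{equation}\label{eq:stab}
\sum_x\Big(1-\frac1{D(x)}\Big)\xi(x)^2\le\frac12\sum_{x,x'}\theta(x'-x)\big(\xi(x)-\xi(x')\big)^2.
\end{equation}

For $\gamma\in(0,1]$, let $c_\gamma=(1+\gamma)^2/(4\gamma)$. By the Cauchy--Schwarz inequality, for $s,t\ge0$,
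\[
\big(s^{(1+\gamma)/2}-t^{(1+\gamma)/2}\big)^2\le c_\gamma(s-t)(s^\gamma-t^\gamma).
\]
Apply \eqref{eq:stab} to $\xi=(w-\eta)_+^{(1+\gamma)/2}$, which has finite support. Its right-hand side is then at most $c_\gamma\langle(w-\eta)_+^\gamma,w-Pw\rangle$. Letting $\eta\downarrow0$, we get
\begin{equation}\label{eq:power}
\sum_xw^\gamma\Big[\Big(1-\frac1D\Big)w-c_\gamma\,\rho(y)\Big]\le0.
\end{equation}

\emph{A uniform bound.} By Lemma \ref{lem:basic} (ii), $1+y\le R_0$, and each term of \eqref{eq:power} is $O(1)$ uniformly in $h$. Off the origin, $w=\phi(1+y)-1$ is comparable to $y$, and $\rho(y)=w-y$.

For $\gamma=1$, the bracket off the origin equals $y-w/D$. This is at least $cy^2$, by strict convexity of $\phi$. Hence $\sum w^3\le C$. In particular, for each $\eta>0$, the number of sites where $w>\eta$ is bounded uniformly in $h$.

For $\gamma=1/5$, we have $c_\gamma=9/5$. Off the origin, the bracket equals $(\sigma^2-\frac9{10}\sigma^2+o(1))y^2$ as $y\to0$. So it is at least $cw^2$ outside a set of bounded size. Hence $\sum w^{11/5}\le C$.

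It follows that $\rho(y)\le C(w^2+\delta_0)$ is bounded in $\ell^{11/10}$. Since $\frac{10}{11}+\frac{13}{22}=\frac32$, Young's inequality gives
\[
\|y_h\|_2\le\|K_0\|_{22/13}\,\|\rho(y_h)\|_{11/10}\le C.
\]

\emph{Criticality.} By monotone convergence, $y_h\to y_{h_2}$ in $\ell^2$ as $h\uparrow h_2$. The associated operators $T_h$ converge in norm. For $h<h'<h_2$, convexity gives $y_{h'}-y_h\ge T_h(y_{h'}-y_h)$, so $r(T_h)\le1$. The spectral radius is continuous on compact operators, whence $r(T_{h_2})\le1$.

If this inequality were strict, the implicit function theorem would provide a positive solution in $\ell^2$ for some $h>h_2$. This solution would dominate $y_h$, contradicting the definition of $h_2$. So $y_{h_2}$ is critical, and $h_2=h_c$ by Lemma \ref{lem:fold}.
\end{proof}

\subsection{Around the critical tilting}

From now on, $T$, $q$ and $\psi$ refer to $y_*$, and we normalize $\psi$ by $\langle q\psi,\psi\rangle=1$. Let $G_*=G_{h_c,1}$ and $q_2=e^{h_c\delta_0}\phi''(1+y_*)$. We define two finite positive constants:
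\[
\beta_1=\frac{\langle q,\psi\rangle}{\sigma^2\psi(0)G_*(0)},\qquad\beta_2=\frac{\langle q_2,\psi^3\rangle}{2\psi(0)G_*(0)}.
\]

\begin{proposition}\label{prop:local}
For small $a\in\mathbb C$ and small $\eps\in\cS$, equation \eqref{eq:y} with the constraint $\langle q\psi,y-y_*\rangle=a$ has a unique solution $(y(a,\eps),h(a,\eps))$ near $(y_*,h_c)$ in $\ell^2\times\mathbb C$. This solution is continuous in $(a,\eps)$, analytic in $a$, analytic in $\eps$ in the interior of $\cS$, and real for real parameters. Moreover,
\begin{align}
h(a,\eps)&=h_c+\beta_1\eps-\beta_2a^2+o(|\eps|+|a|^2),\label{eq:h}\\
y(a,\eps)&=y_*+a\psi+O(|\eps|+|a|^2)\quad\text{in }\ell^\infty.\label{eq:yexp}
\end{align}
\end{proposition}

\begin{proof}
At $(y_*,h_c)$, the derivative of the system with respect to $(y,h)$ is
\[
(u,k)\longmapsto\big((I-T)u-kG_*(0)K_0\delta_0,\ \langle q\psi,u\rangle\big).
\]
It is invertible, because $1$ is a simple eigenvalue of $T$ and $\langle q\psi,K_0\delta_0\rangle=\psi(0)\ne0$. The implicit function theorem gives all the claims except the two expansions. These need some care, since $K_\eps$ is not differentiable at $0$ in $\ell^2$ when $d\le8$.

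Write $u=y-y_*$, $k=h-h_c$ and $e=|k|+|\eps|+|a|^2$. From $K_0-K_\eps=\eps K_0K_\eps$, we get $y=K_0(\rho(y)-\eps y)$. By \eqref{eq:eps}, the derivative of $\rho$ with respect to $\eps$ at the base point is $y_*-q/\sigma^2$. Taylor's formula then gives $(I-T)u=K_0W$, where
\begin{equation}\label{eq:W}
\Big\|W-kG_*(0)\delta_0+\frac\eps{\sigma^2}q-\frac12q_2u^2\Big\|_2\le C\|u^3\|_2+o(|k|+|\eps|).
\end{equation}
Note that $K_0$ is bounded from $\ell^2$ to the space $c_0$ of functions vanishing at infinity. Pairing with $q\psi\in\ell^1$ therefore yields $\langle\psi,W\rangle=0$.

The operator $T$ is also compact on $c_0$, as one sees by truncating $q$. If $f\in c_0$ and $f=Tf$, then $|f|\le T|f|$. Pairing with $q\psi$ shows that equality holds, so $f$ has constant argument. Hence $I-T$ is injective on the invariant hyperplane $\{f\in c_0:\langle q\psi,f\rangle=0\}$. By the Fredholm alternative, it is invertible there.

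The function $u'=u-a\psi$ lies in this hyperplane, and $(I-T)u'=K_0W$. Thus
\[
\|u'\|_\infty\le C\|W\|_2\le C\big(e+\|u'\|_\infty\|u'\|_2\big).
\]
As $\|u'\|_2\to0$, we obtain $\|u'\|_\infty=O(e)$. It follows that
\[
\|u^2-a^2\psi^2\|_2\le\|u'\|_\infty\|2a\psi+u'\|_2=o(e),\qquad\|u^3\|_2=o(e).
\]
We insert these bounds and \eqref{eq:W} in $\langle\psi,W\rangle=0$, and find $k-\beta_1\eps+\beta_2a^2=o(e)$. This implies $e=O(|\eps|+|a|^2)$, and both expansions follow.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:pin} (iii)]
Let $\eps>0$ be small. By \eqref{eq:h}, the function $a\mapsto h(a,\eps)$ attains its maximum over $[-\sqrt\eps,\sqrt\eps]$ at an interior point $a_\eps$. This maximum is $h_c+\beta_1\eps+o(\eps)$.

Let $T_\eps$ be the operator associated with the solution $y(a_\eps,\eps)$. Differentiating \eqref{eq:y} with respect to $a$ at $a_\eps$ gives $\partial_ay=T_\eps\partial_ay$. We have $\partial_ay\ne0$, because $\langle q\psi,\partial_ay\rangle=1$. So $1$ is an eigenvalue of $T_\eps$.

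The number $r(T_\eps)$ is an eigenvalue too, and it tends to $1$ since $T_\eps\to T$ in norm. As $1$ is an algebraically simple eigenvalue of $T$, the operator $T_\eps$ has only one eigenvalue near $1$. Therefore $r(T_\eps)=1$, and Lemma \ref{lem:fold} gives
\[
h_*(\eps)=h_c+\beta_1\eps+o(\eps).
\]
By Lemma \ref{lem:basic} (iii), the result holds with $v=(\sigma\beta_1)^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
For $0\le h\le h_c$, we have $y_{h,z}=P\,\E_\cdot[z^{|\cT|}(e^{hL}-1)]$. This is a power series in $z$ with nonnegative coefficients, dominated by $y_*$ on the closed unit disc. It is thus continuous in $(h,z)$ with values in $\ell^2$. By analytic continuation, it solves \eqref{eq:y} on the whole disc.

\emph{Near $z=1$.} Let $h\le h_c$ and $\eps\in\cS\setminus\{0\}$ be close to $h_c$ and $0$, and set
\[
\varpi=(\beta_1\eps+h_c-h)/\beta_2.
\]
Then $\varpi\in\cS$, and $|\varpi|$ is comparable to $|\eps|+h_c-h$. By \eqref{eq:h} and Rouché's theorem, the equation $h(a,\eps)=h$ has exactly one root in $\{|a+\sqrt\varpi|\le|\sqrt\varpi|/2\}$. This root is analytic in $\eps$ and equivalent to $-\sqrt\varpi$.

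For $\eps>0$, the uniqueness in Proposition \ref{prop:local} shows that $y_{h,z}=y(a,\eps)$, with $a=\langle q\psi,y_{h,z}-y_*\rangle\le0$ and $h(a,\eps)=h$. By \eqref{eq:h}, this $a$ is the root just found. Since $G_{h,z}(0)=ze^h\phi(g+y_{h,z}(0))$, \eqref{eq:yexp} shows that the analytic continuation satisfies
\begin{equation}\label{eq:pinsing}
G_{h,z}(0)=G_*(0)-(C+o(1))\sqrt{h_c-h+\beta_1\eps}.
\end{equation}

\emph{Away from $z=1$.} Let $|z_0|=1$ with $z_0\ne1$. By (A.1), $|g(z_0)|<1$, so $|1-\eps|=|z_0\phi'(g(z_0))|<1$. Thus $g$, $\eps$ and $K_\eps$ are analytic near $z_0$, and $|K_\eps|<K_0$ at every site.

The derivative of $y\mapsto K_\eps\rho(y)$ at $y_{h_c,z_0}$ has the form $f\mapsto K_\eps(\tilde qf)$. We have $|\tilde q|\le q$, because $\tilde q/z_0$ is a series in $(g,y)$ with nonnegative coefficients. A nonzero fixed vector $f$ would satisfy $|f|<T|f|$ at every site, which is impossible after pairing with $q\psi$. By compactness of this operator and the implicit function theorem, $y_{h,z}$ extends analytically to a neighbourhood of $(h_c,z_0)$.

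\emph{Conclusion.} Fix $\lambda\ge0$ and take $h=h_c-\lambda/\sqrt n$. By \eqref{eq:pinsing} and the previous step, Lemma \ref{lem:transfer} applies to $A_n(z)=G_{h,z}(0)-G_*(0)$, with $\nu=1/4$ and $A(t)=-C(\lambda+\beta_1\sigma\sqrt{2t})^{1/2}$. From \eqref{eq:hankel} and \eqref{eq:size}, we get
\[
Z_n(h_c-\lambda/\sqrt n)\sim C\,n^{1/4}\int_0^\infty y^{-1/2}e^{-\lambda y-y^2/(2v)}\,dy,
\]
where $C$ does not depend on $\lambda$. Dividing by the value at $\lambda=0$, we see that $L/\sqrt n$ converges under $\mathbf P_{n,h_c}$ to the law with density proportional to $y^{-1/2}e^{-y^2/(2v)}$.
\end{proof}

\section{Open questions}\label{sec:questions}

We close with some problems that our arguments leave unanswered.

\begin{enumerate}[label=(\textbf{Q.\arabic*})]
\item Does Theorem \ref{thm:wall} have an analogue for self-avoiding lattice trees in high dimensions, as the prediction of \cite{JL} suggests?
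\item Section \ref{sec:wall} uses that the walk moves by at most one unit in the direction normal to the wall. With longer steps, is the crossover exponent always $1/2$?
\item In dimension four, we only identify the leading order of $\log F(h)$. What is an equivalent of $F(h)$?
\item Assumption (A.2) keeps the tilted offspring distributions away from the radius of convergence of $\phi$. What is the phase diagram without it, when vertices of macroscopic degree may appear at the defect?
\item Do the critical points and exponents change if the tree is quenched, or if the rewards are random?
\end{enumerate}

\end{document}
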